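\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Moving planes that avoid the critical set]{Moving planes that avoid the critical set: a short proof of symmetry for singular solutions of $p$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biagi, Esposito, Montoro and Vecchi on symmetry and strict monotonicity of singular solutions to cooperative $p$-Laplacian systems with a gradient term. By tilting the moving plane, we show that it never meets a critical point. Only maximum principles for uniformly elliptic linear operators are then needed, and the restriction $p>(2N+2)/(N+2)$ disappears.
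\end{abstract}

\maketitle

\section{Introduction}

The moving plane method of Alexandrov \cite{A}, Serrin \cite{S} and Gidas, Ni and Nirenberg \cite{GNN}, in the form given to it in \cite{BN}, rests on a weak comparison principle in sets of small measure and on a strong comparison principle. For the operator $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, both are delicate where $\nabla u=0$. This difficulty was addressed by Damascelli and Pacella \cite{Da,DP}, and by Damascelli and Sciunzi \cite{DS1,DS2}, who built a weighted theory on the summability of negative powers of $|\nabla u|$. Systems with first order terms were treated in \cite{EMM}. Solutions that are singular on a set of zero capacity were studied by Sciunzi \cite{Sc} for $p=2$, and then in \cite{EMS} for $p\ne2$; see \cite{EMSV} for a recent application.

These lines of work meet in the paper \cite{BEMV} of Biagi, Esposito, Montoro and Vecchi, which concerns the system ($i=1,\dots,m$)
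\begin{equation}\tag{$\mathcal S$}\label{S}
\begin{cases}
-\Delta_{p_i}u_i+a_i(u_i)|\nabla u_i|^{q_i}=f_i(u_1,\dots,u_m)&\text{in }\Omega\setminus\Gamma,\\
u_i>0&\text{in }\Omega\setminus\Gamma,\\
u_i=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
As there, $\Omega$ is smooth, and nothing is assumed about the behaviour of the solution near $\Gamma$. We write $\Pi_\lambda=\{x_1=\lambda\}$.

\medskip
\noindent\textbf{Assumptions.} The following hypotheses hold throughout.
\begin{itemize}
\item[$(h_\Omega)$] $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain, convex in the $x_1$-direction and symmetric about $\Pi_0$.
\item[$(h_\Gamma)$] $\Gamma\subset\Omega\cap\Pi_0$ is compact and has zero $\bar p$-capacity, where $\bar p=\max_ip_i$.
\item[$(h_{p,q})$] $1<p_i\le N$ and $\max\{1,p_i-1\}\le q_i\le p_i$.
\item[$(h_a)$] Each $a_i$ is locally Lipschitz on $[0,\infty)$.
\item[$(h_f)$] Each $f_i\in C^1([0,\infty)^m)$ is positive on $(0,\infty)^m$, and $\de_{t_j}f_i\ge0$ for $j\ne i$.
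\end{itemize}

\begin{defn}
A weak solution of \eqref{S} is a map $\bu=(u_1,\dots,u_m)$ in $C^{1,\alpha}_{\rm loc}(\overline\Omega\setminus\Gamma;\R^m)$ which satisfies the equations against test functions in $C^1_c(\Omega\setminus\Gamma)$, and the other two conditions pointwise.
\end{defn}

\begin{thm}\label{main}
Let $\bu$ be a weak solution of \eqref{S}. Then
\begin{itemize}
\item[(i)] $\bu(x_1,x')=\bu(-x_1,x')$ in $\Omega\setminus\Gamma$;
\item[(ii)] $\de_{x_1}u_i>0$ in $\Omega\cap\{x_1<0\}$ for every $i$.
\end{itemize}
\end{thm}

This contains the main theorem of \cite{BEMV}, where it is also required that $p_i>(2N+2)/(N+2)$, and that $p_i\ge2$ if $q_i=p_i$. The proof in \cite{BEMV} combines a long energy estimate, divided into cases according to $p_i$ and $q_i$, with four results from earlier papers: a comparison principle to start the planes, a weighted Sobolev inequality, and strong comparison and linearized maximum principles valid \emph{across the critical set}. The last two cause the lower bound on $p_i$. Le \cite{Le} has recently extended such principles to $p>3/2$, and notes that strong comparison is open for $p\le3/2$.

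We use none of these four results. The proof rests on two observations.

First, one test function gives the energy estimate for all exponents, and the Poincar\'e inequality needed for $p_i>2$ follows by testing the equation with a square. This yields the weak comparison principle, Lemma \ref{weak}.

Second, we carry along the statement that there are no critical points behind the plane, so that strong comparison is classical. To propagate this statement we apply Lemma \ref{weak} to slightly tilted planes, and obtain $\de_{x_1}u_i\ge\kappa|\nabla u_i|$ near the current plane. Then $(\de_{x_1}u_i)^{p_i-1}$ is a supersolution of a \emph{uniformly} elliptic equation, and so cannot vanish.

Several ingredients are borrowed. The capacity cut-offs come from \cite{Sc,EMS}, and the dichotomy behind \eqref{sp} below comes from \cite{EMS,BEMV}. Exponential test functions are the usual tool for natural growth terms, and testing with a square is the usual way to derive a Hardy inequality from a supersolution. Planes in nearby directions were introduced by Damascelli and Pacella \cite{DP}, to exclude regions of local symmetry when $p<2$. We have not found in the literature their use to exclude critical points through a power of the derivative.

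Section \ref{prelim} lists the standard facts we quote and proves three lemmas. Section \ref{proofmain} contains the proof of Theorem \ref{main}.

\section{Notation and preliminary results}\label{prelim}

\subsection{Capacity}
By $(h_\Gamma)$ there are $\phi_n\in C_c^\infty(\R^N)$, supported within distance $1/n$ of $\Gamma$, with $\phi_n\ge1$ on $\Gamma$ and $\|\nabla\phi_n\|_{\bar p}\to0$. Integration along lines parallel to $e_1$ gives $\mathcal H^{N-1}(\Gamma)\le\|\nabla\phi_n\|_1\to0$, so $\Gamma$ has empty interior in $\Pi_0$. The Lipschitz functions $\psi_n=\min\{1,(1-2\phi_n)^+\}$ vanish near $\Gamma$, tend to $1$ off $\Gamma$, and satisfy $\|\nabla\psi_n\|_r\to0$ for $1\le r\le\bar p$.

\subsection{Notation for the moving plane method}
For a unit vector $e$, let $R_{e,\mu}$ be the reflection in $\{x\cdot e=\mu\}$. We put $R_\lambda=R_{e_1,\lambda}$ and
\[
\Omega_\lambda=\Omega\cap\{x_1<\lambda\},\qquad \Gamma_\lambda=R_\lambda\Gamma,\qquad \bu_\lambda=\bu\circ R_\lambda,\qquad \varrho=\inf_\Omega x_1 .
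\]
For $\lambda<0$ we have $R_\lambda\Omega_\lambda\subset\Omega$, and $\bu$ is $C^1$ on $\overline{\Omega_\lambda}$. Inequalities between vectors are meant componentwise. We also set $\de_1=\de_{x_1}$ and
\[
Z_i=\{x\in\overline\Omega\setminus\Gamma:\nabla u_i(x)=0\},\qquad Z=Z_1\cup\dots\cup Z_m.
\]
When $i$ is fixed, we drop it from $u_i,p_i,q_i,a_i,f_i$ and write the $i$-th equation as
\[
-\dv\A(\nabla u)=g,\qquad \A(\xi)=|\xi|^{p-2}\xi,\qquad g=f(\bu)-a(u)|\nabla u|^q .
\]
The eigenvalues of $D\A(\xi)$ are comparable to $|\xi|^{p-2}$, and for some $c_0=c_0(p)>0$,
\begin{equation}\label{mono}
(\A(\xi)-\A(\eta))\cdot(\xi-\eta)\ge c_0(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{equation}

\subsection{Preliminary results}
Besides the classical strong maximum principle and Hopf lemma \cite[Lemma 3.4, Theorem 3.5]{GT}, we quote three standard facts.
\begin{itemize}
\item[(F1)] If $u\in C^1$ solves $-\Delta_pu=g$ weakly and $g$ is locally bounded, then $\A(\nabla u)\in W^{1,2}_{\rm loc}$ (\cite[Theorem 2.1]{CM}; see also \cite{Lou}).
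\item[(F2)] A $W^{2,2}_{\rm loc}$ solution of a linear uniformly elliptic equation in nondivergence form, with H\"older coefficients and data, is $C^2$ \cite[Theorem 9.19]{GT}.
\item[(F3)] Let $Y\ge0$ be a continuous $W^{1,2}$ function satisfying weakly
\[
-\dv(\mathsf A\nabla Y+bY)+C|\nabla Y|\ge0,
\]
with $\mathsf A,b$ bounded and measurable and $\mathsf A$ uniformly elliptic. If $Y$ vanishes at an interior point, then it vanishes nearby. This follows from the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\end{itemize}
Since $\A$ is a diffeomorphism of $\R^N\setminus\{0\}$, (F1) and (F2) give $u_i\in C^2(\Omega\setminus(\Gamma\cup Z_i))$. Moreover,
\begin{equation}\label{hopf}
Z_i\cap\de\Omega=\varnothing,\qquad\text{and hence}\qquad g=f(\bu)>0\ \text{ on }Z_i.
\end{equation}
This is the usual barrier argument. In a small interior ball $B_r(y)$ tangent to $\de\Omega$ we have $\Delta_pu\le C|\nabla u|^{p-1}$, because $q\ge p-1$. For large $k$, the function $h=\varepsilon(e^{-k|x-y|}-e^{-kr})$ satisfies $\Delta_ph>C|\nabla h|^{p-1}$ in $\{r/2<|x-y|<r\}$. For small $\varepsilon$, $h\le u$ on the boundary of this annulus. An interior minimum of $u-h$ is impossible, since there $\nabla u=\nabla h\ne0$ and $\Delta_pu\ge\Delta_ph$. Thus $u\ge h$, and $\nabla u\ne0$ at the point of tangency.

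\begin{lem}[Weak comparison]\label{weak}
For each $\sigma\in(\varrho,0)$ there is $\delta>0$ with the following property. Let $D\subset\Omega_\sigma$ be open, let $R$ be a reflection with $RD\subset\Omega$, and put $\bv=\bu\circ R$. Suppose that $\bu\le\bv$ on $\de D\setminus R\Gamma$, and that each set $S_i=\{x\in D\setminus R\Gamma:u_i>v_i\}$ has measure at most $\delta$. Then $\bu\le\bv$ in $D\setminus R\Gamma$.
\end{lem}

\begin{proof}
All constants below are independent of $D$ and $R$. Let $M$ bound every $u_j$ and $|\nabla u_j|$ on $\overline{\Omega_\sigma}$. Put $w_j=u_j-v_j$ on $S_j$ and $w_j=0$ elsewhere, and let $W=\sum_jw_j$. Then $0\le w_j\le M$, and $w_j$ is locally Lipschitz in $\R^N\setminus R\Gamma$.

Fix $i$ and drop it. On $S$ define
\[
s=|\nabla u|+|\nabla v|,\qquad E=s^{p-2}|\nabla w|^2,
\]
with $E=0$ where $s=0$ and outside $S$. If $s>3M$, then $|\nabla w|\ge s-2M\ge s/3$. Hence, on $S$,
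\begin{equation}\label{sp}
s^p\le C(1+E).
\end{equation}
For $\max\{1,p/2\}\le r\le p$ it follows that
\begin{equation}\label{sr}
s^{r-1}|\nabla w|\le(1+s^{p/2})\sqrt E\le C(\sqrt E+E).
\end{equation}

\emph{Step 1: energy estimate.} On $S$ we have $0<v<u\le M$, and $(h_f)$ gives $f(\bv)\ge f(\min\{\bu,\bv\})\ge f(\bu)-CW$. Also,
\[
a(v)|\nabla v|^q-a(u)|\nabla u|^q=(a(v)-a(u))|\nabla u|^q+a(v)(|\nabla v|^q-|\nabla u|^q)\le Cw+Cs^{q-1}|\nabla w| .
\]
Since $q\ge\max\{1,p-1\}\ge p/2$, we may take $r=q$ in \eqref{sr}. We obtain
\[
g-g\circ R\le C_0(W+\sqrt E+E)\quad\text{on }S.
\]
Let $\psi=\psi_n\circ R$ and $k=(C_0+2)/c_0$. The Lipschitz function $(e^{kw}-1)\psi^p$ vanishes outside $D$ and near $R\Gamma$, so it is admissible in the equations of both $u$ and $v$. Subtracting them and using \eqref{mono}, we get
\[
(C_0+2)\int Ee^{kw}\psi^p\le C_0\int(W+\sqrt E+E)(e^{kw}-1)\psi^p+C\int_Ss^{p-1}\psi^{p-1}|\nabla\psi| .
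\]
The term containing $E$ on the right is absorbed on the left, and $e^{kw}-1\le CW$. By the inequalities of H\"older and Young and by \eqref{sp}, the finite quantity $I=\int E\psi^p$ satisfies
\begin{align*}
2I&\le C\int(W+\sqrt E)W\psi^p+C\|\nabla\psi\|_p\Big(\int_Ss^p\psi^p\Big)^{1-1/p}\\
&\le I+C\int W^2+C\|\nabla\psi\|_p\,(1+I).
\end{align*}
We let $n\to\infty$, use Fatou's lemma, and sum over $i$:
\begin{equation}\label{energy}
\sum_i\int E_i\le C_1\sum_i\int w_i^2 .
\end{equation}
In particular $\nabla w\in L^p$ by \eqref{sp}. Hence $w^2$, as the limit of $w^2\,(\psi_n\circ R)$, belongs to $W^{1,1}_0(D)$.

\emph{Step 2: Poincar\'e inequality.} Let $T=2C_1+2$. We claim that there is a smooth $\theta\ge0$, independent of $D$ and $R$, such that
\begin{equation}\label{theta}
T\int w^2\le\int E+\int\theta w^2,\qquad \theta|\nabla w|\le C(\sqrt E+E).
\end{equation}
If $p\le2$, take $\theta\equiv T$ and use \eqref{sr} with $r=1$. If $p>2$, test the equation of $u$ with $Kw^2$, where $K>0$:
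\[
K\int gw^2\le2K\int w|\nabla u|^{p-1}|\nabla w|\le\int E+K^2\int|\nabla u|^pw^2 .
\]
Thus $\int Vw^2\le\int E$, where $V=Kg-K^2|\nabla u|^p$ is continuous on $\overline{\Omega_\sigma}$. By \eqref{hopf}, we can fix $K$ so that $V>T$ on the compact set $Z_i\cap\overline{\Omega_\sigma}$. Choose $\theta\ge0$ vanishing near this set, with $V+\theta\ge T$ on $\overline{\Omega_\sigma}$. Where $\theta\ne0$ in $S$, we have $s\ge|\nabla u|\ge c>0$, so $|\nabla w|\le C\sqrt E$. This proves \eqref{theta}.

The Sobolev inequality in $W^{1,1}$, together with \eqref{theta} and $w\le M$, now gives
\[
\int\theta w^2\le C|S|^{1/N}\int|\nabla(\theta w^2)|\le C\delta^{1/N}\int(w^2+E).
\]
Choose $\delta$ so that $C\delta^{1/N}\le1$ for every $i$. Then $(2C_1+1)\int w_i^2\le2\int E_i$ by \eqref{theta}. Summing and comparing with \eqref{energy}, we find that every $w_i$ vanishes.
\end{proof}

\begin{lem}[Strong comparison without critical points]\label{strong}
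Let $\lambda<0$. Suppose that $\bu\le\bu_\lambda$ in $\Omega_\lambda\setminus\Gamma_\lambda$ and that $Z\cap\Omega_\lambda=\varnothing$. Then, for every $i$,
\[
u_i<u_{i,\lambda}\ \text{ in }\Omega_\lambda\setminus\Gamma_\lambda,\qquad \de_1u_i>0\ \text{ on }(\Omega\cap\Pi_\lambda)\setminus Z_i .
\]
\end{lem}

\begin{proof}
Fix $i$ and let $\omega=u_\lambda-u\ge0$. Near a point where $\nabla u$ and $\nabla u_\lambda$ are both nonzero, $u$ and $u_\lambda$ are $C^2$. On the side $x_1<\lambda$ we have $f(\bu_\lambda)-f(\bu)\ge-C\omega$ by $(h_f)$, and therefore
\begin{align*}
-\tr\big(D\A(\nabla u)D^2\omega\big)&=g\circ R_\lambda-g+\tr\big([D\A(\nabla u_\lambda)-D\A(\nabla u)]D^2u_\lambda\big)\\
&\ge-C(\omega+|\nabla\omega|).
\end{align*}
This inequality is locally uniformly elliptic.

At a zero of $\omega$ in $\Omega_\lambda\setminus\Gamma_\lambda$ we have $\nabla u_\lambda=\nabla u\ne0$. By the strong maximum principle, the set of these zeros is open. Suppose it is nonempty. Since $\Gamma$ has empty interior in $\Pi_0$, there is a zero $(x_1,x')$ with $(0,x')\notin\Gamma$. The line through it parallel to $e_1$ misses $\Gamma_\lambda$ and meets $\Omega$ in a segment $(-\ell,\ell)\times\{x'\}$. By connectedness, $\omega=0$ on $(-\ell,\lambda)\times\{x'\}$. Hence $u(2\lambda+\ell,x')=u(-\ell,x')=0$, which is impossible because $|2\lambda+\ell|<\ell$. So $\omega>0$.

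On $(\Omega\cap\Pi_\lambda)\setminus Z_i$ both gradients are nonzero and $\omega=0$. Hopf's lemma gives $2\de_1u=-\de_1\omega>0$ there.
\end{proof}

\begin{lem}[Monotonicity in a cone excludes critical points]\label{cone}
Let $B\Subset\Omega\setminus\Gamma$ be a ball and let $\kappa>0$. If $\de_1u_j\ge\kappa|\nabla u_j|$ in $B$ for every $j$, then $Z\cap B=\varnothing$.
\end{lem}

\begin{proof}
Suppose that $\bar x\in Z_i\cap B$, and drop $i$. By \eqref{hopf}, after replacing $B$ with a small ball centred at $\bar x$, we have $g\ge c>0$ in $B$. By (F1), $X=\A(\nabla u)\in W^{1,2}(B)$. Since $-\dv X=g>0$, while $\nabla X=0$ a.e.\ on $\{X=0\}$, the set $Z_i\cap B$ has measure zero (this argument is from \cite{Lou}).

Put $z=\de_1u$, so that $\kappa|\nabla u|\le z\le|\nabla u|$. The field $X$ takes values in a bounded part of the convex cone $\{\xi_1\ge\kappa|\xi|\}$. The quantities
\[
Y:=z^{p-1}=X_1^{p-1}|X|^{2-p},\qquad |\nabla u|^q=|X|^{\frac q{p-1}},\qquad zX=X_1|X|^{\frac{2-p}{p-1}}X
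\]
are Lipschitz functions of $X$ there, being smooth off the vertex and homogeneous of degree at least one. So they belong to $W^{1,2}(B)$, as does $g$. Their derivatives can be computed in $B\setminus Z_i$, where $u$ is $C^2$.

Since $\nabla Y=(p-1)z^{p-2}\nabla z$, we have
\[
\de_1X=D\A(\nabla u)\nabla z=\mathsf A\nabla Y,\qquad \mathsf A=\frac{D\A(\nabla u)}{(p-1)z^{p-2}},
\]
and $\mathsf A$ is bounded and uniformly elliptic. We differentiate the equation, using $(h_a)$, $(h_f)$, $\de_1u_j\ge0$ and $q\ge p-1$. For some $L>0$ this gives
\[
-\dv(\mathsf A\nabla Y)=\de_1g\ge-Lz-Cz^{q-1}|\nabla z|\ge-Lz-C|\nabla Y| .
\]
The term $-Lz$ is compensated by the inequality
\[
-\dv(zX)=zg-X\cdot\nabla z\ge cz-C|\nabla Y| .
\]
Adding $L/c$ times the second inequality to the first, we obtain
\[
-\dv(\mathsf A\nabla Y+bY)+C|\nabla Y|\ge0,\qquad b=\frac{L\,zX}{c\,Y}\in L^\infty(B).
\]
As $Y(\bar x)=0$, (F3) shows that $Y$, and hence $\nabla u$, vanishes near $\bar x$. This contradicts $|Z_i\cap B|=0$.
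\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Define
\[
\Lambda=\big\{\lambda\in[\varrho,0):\ Z\cap\Omega_\lambda=\varnothing,\ \text{and}\ \bu\le\bu_\mu\text{ in }\Omega_\mu\setminus\Gamma_\mu\text{ for all }\mu\le\lambda\big\}.
\]
This is an interval, and it contains $\varrho$ because $\Omega_\varrho=\varnothing$. We claim that $\sup\Lambda=0$.

The theorem follows from the claim. Indeed, $Z\cap\Omega_0=\varnothing$, so Lemma \ref{strong} gives (ii). Letting $\lambda\uparrow0$ gives $\bu\le\bu\circ R_0$ in $\Omega_0$. The same argument applied to the solution $\bu\circ R_0$ gives the reverse inequality, and hence (i).

Suppose then that $\lambda=\sup\Lambda<0$. By continuity $\lambda\in\Lambda$, so Lemma \ref{strong} applies at $\lambda$. Fix $\sigma=\lambda/2$, and let $\delta$ be given by Lemma \ref{weak}.

\medskip
\noindent\textbf{Step 1: pushing the plane.} For $(e,\mu)$ close to $(e_1,\lambda)$ we have $\Omega\cap\{x\cdot e<\mu\}\subset\Omega_\sigma$. Write $R=R_{e,\mu}$ and consider the sets
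\[
\{x\in\Omega:\ x\cdot e<\mu,\ Rx\in\Omega\setminus\Gamma,\ u_i(x)>u_i(Rx)\}.
\]
By Lemma \ref{strong} and continuity, each point of $\Omega\setminus(\Pi_\lambda\cup\Gamma_\lambda)$ eventually lies outside these sets as $(e,\mu)\to(e_1,\lambda)$. By dominated convergence, their measure is at most $\delta$ for $(e,\mu)$ close to $(e_1,\lambda)$.

Take $e=e_1$ and $D=\Omega_\mu$, whose boundary lies in $\de\Omega\cup\Pi_\mu$. Lemma \ref{weak} gives
\begin{equation}\label{push}
\bu\le\bu_\mu\ \text{ in }\Omega_\mu\setminus\Gamma_\mu\qquad\text{for all $\mu$ close to $\lambda$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: tilting the plane.} By \eqref{hopf}, there is an open set $G\Subset\Omega$ containing $Z\cup\Gamma$. Let
\[
D=\{x\in\Omega:\ x\cdot e<\mu,\ Rx\in G\}.
\]
We show that $\bu\le\bu\circ R$ on $\de D\setminus R\Gamma$ when $(e,\mu)$ is close to $(e_1,\lambda)$. This is clear at points of $\de\Omega$ and of $\{x\cdot e=\mu\}$. At all other points of $\de D$ we have $Rx\in\de G$.

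If the assertion were false, there would therefore be an index $i$, pairs $(e^n,\mu^n)\to(e_1,\lambda)$, and points $x^n\in\Omega$ with
\[
x^n\cdot e^n<\mu^n,\qquad y^n:=R_{e^n,\mu^n}x^n\in\de G,\qquad u_i(x^n)>u_i(y^n).
\]
Along a subsequence, $x^n\to x\in\overline{\Omega}\cap\{x_1\le\lambda\}$, with $R_\lambda x\in\de G$ and $u_i(x)\ge u_i(R_\lambda x)>0$. Thus $x\in\Omega\setminus\Gamma_\lambda$, and the first conclusion of Lemma \ref{strong} forces $x\in\Pi_\lambda$. Then $x=R_\lambda x\in\de G$, so $x\notin Z_i$. Since $y^n-x^n$ is a positive multiple of $e^n$, the mean value theorem gives $\de_1u_i(x)\le0$. This contradicts the second conclusion of Lemma \ref{strong}.

Lemma \ref{weak} and the measure bound of Step 1 now yield
\begin{equation}\label{tilt}
\bu\le\bu\circ R_{e,\mu}\ \text{ in }D\setminus R_{e,\mu}\Gamma\qquad\text{for all $(e,\mu)$ close to $(e_1,\lambda)$.}
\end{equation}

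\medskip
\noindent\textbf{Step 3: the plane contains no critical point.} Suppose that $\bar x\in Z\cap\Pi_\lambda$, and let $B\Subset G\setminus\Gamma$ be a small ball centred at $\bar x$. For $x\in B$ and $e$ close to $e_1$, apply \eqref{tilt} with $\mu=x\cdot e$. We get $\bu(x-te)\le\bu(x+te)$ for small $t>0$, and hence $\nabla u_j(x)\cdot e\ge0$ for every $j$.

So there is $\kappa>0$ such that $\nabla u_j\cdot(e_1+h)\ge0$ in $B$ whenever $|h|\le\kappa$. This means that $\de_1u_j\ge\kappa|\nabla u_j|$ in $B$, and Lemma \ref{cone} contradicts $\bar x\in Z$.

\medskip
The compact set $Z\cap\overline{\Omega_\sigma}$ thus misses $\de\Omega$, $\Omega_\lambda$ and $\Pi_\lambda$. It therefore misses $\Omega_\mu$ for some $\mu>\lambda$. Together with \eqref{push}, this shows that $\Lambda$ contains a number larger than $\lambda$, a contradiction. Hence $\sup\Lambda=0$. \qed

\end{document}
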